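\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\p{\mathbb P^2}
\def\s{\Sigma^n_{k,d}}
\def\m{\mathcal M}
\def\pa{\binom{n-1}{2}}
\def\eps{\varepsilon}

\begin{document}
\title[Number of moduli of arbitrary components]
{On the number of moduli of an arbitrary component of a family of plane curves with nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the variety $\s$ of irreducible plane curves of degree $n$ and genus $g\geq 2$ with $k$ cusps and $d$ nodes, and set $\rho=3n-2g-6$. Galati asked whether an irreducible component of $\s$ can have fewer moduli than the expected number
$$\min(3g-3,\ 3g-3+\rho-k).$$
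We prove that \emph{every} component has the expected number of moduli if $k\leq n-5$, whatever the genus. The same holds if $k\geq n+4g+1$ or $k\leq 3n-4g-9$, and therefore for all $k$ if $n\geq 4g+5$. No irreducibility theorem is used.
\end{abstract}
\maketitle

\section{Introduction}
This paper studies how the normalization of a complex plane curve varies when the curve moves keeping its nodes and cusps. The Severi-Enriques variety $\s\subset\mathbb P^{n(n+3)/2}$ is the closure of the set of irreducible curves of degree $n$ whose singularities are $k$ ordinary cusps and $d$ nodes. These curves have genus and class
$$g=\pa-k-d,\qquad n^*=2n+2g-2-k.$$
We always assume $g\geq 2$. Every irreducible component $\Sigma$ of $\s$ has a moduli map $\Pi_\Sigma:\Sigma\dashrightarrow\m_g$, given by normalization. If $k<3n$, then
$$\dim\Sigma=3n+g-1-k=3g-3+\rho-k+8,$$
where $\rho=3n-2g-6$. As $\Pi_\Sigma$ is constant on the orbits of $PGL_3$, this gives
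\begin{equation}\label{bound}
\dim\Pi_\Sigma(\Sigma)\leq\min(3g-3,\ 3g-3+\rho-k).
\end{equation}

\begin{definition}[\cite{Se}, \cite{G1}]
The component $\Sigma$ has the expected number of moduli if \eqref{bound} is an equality.
\end{definition}

For $k=0$, Sernesi \cite{Se} constructed a component with the expected number of moduli, and Harris \cite{Har} proved that there is no other component. Galati \cite{G1} constructed such a component when $\rho\leq0$ and $k\leq6$, and with up to about $n/3$ cusps when $g\geq 3n-9$. She also settled the case $k=1$ and, in \cite{G2}, the two families of sextics with six cusps. She left open whether some component has fewer moduli than expected.

A construction answers this question only when $\s$ is known to be irreducible. This is so for $k\leq 3$ and $n\geq7$ (see \cite{K2}), for $2k\leq n+1-2g$ (see \cite{K1}), and when there are few singular points compared with $n^2$ (see \cite{Sh1}). It already fails for Zariski's sextics, where $k=n=6$. Here we treat all the components at once. Our main result is theorem \ref{main}:

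\smallskip
\emph{Every irreducible component of $\s$ has the expected number of moduli if}
$$k\leq n-5,\qquad\text{or}\qquad k\geq n+4g+1,\qquad\text{or}\qquad k\leq 3n-4g-9.$$

In self-dual form, the hypothesis is that $|n-n^*|\geq 2g+3$ or $n+n^*\geq 6g+7$. For each genus it leaves out only finitely many pairs $(n,k)$. We do not reach the whole range $k<3n$; see remark \ref{open}.

If $\Sigma$ has too few moduli, then the normalization $C$ of its general curve has a positive-dimensional family of plane models. It also has a non-zero quadratic differential $q$ which is conormal to the image of $\Pi_\Sigma$. In section \ref{prel} we complete the family of plane models and describe its boundary. In section \ref{conormal} we attach a meromorphic connection to $q$ and to each plane model. In section \ref{complete} we show that this connection is constant along a complete curve $B$ of plane models, provided none of them is a multiple cover. Intersection theory on $C\times B$ then leads to a contradiction. This part works for all $k\leq 3n-9$. Section \ref{last} excludes the multiple covers.

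For $k=0$, our description of the conormal space is the one given by the Petri map, as in Arbarello and Cornalba \cite{AC}. The use of complete families of linear series was suggested by the work of Fulton and Lazarsfeld \cite{FL}, and the intersection numbers are of the kind computed by Diaz and Harris \cite{DH}. Duality was applied to other questions on these families by Kulikov and Shustin \cite{KS}.

\section{Preliminaries}\label{prel}
From now on, $\Sigma$ is an irreducible component of $\s$ and
\begin{equation}\label{range}
k\leq 3n-9,\qquad\text{that is,}\qquad n+n^*\geq 2g+7.
\end{equation}
We use additive notation for line bundles.

\subsection{On Severi-Enriques varieties and their duals}\label{dual}
For $k<3n$, all the components of $\s$ have dimension $3n+g-1-k=n+n^*-g+1$, and the nodes can be smoothed independently while keeping the cusps (see \cite{Z}, or section 2.1 of \cite{G1}). We also use a theorem of Shustin (theorem 1.1 of \cite{Sh2}): \emph{if $k\leq 3n-4$, every irreducible plane curve of degree $n$, genus $g$ and class $2n+2g-2-k$ belongs to $\s$.}

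Both the dimension and condition \eqref{range} are symmetric in $n$ and $n^*$. Hence the duals of the general curves of $\Sigma$ are dense in a component $\Sigma^*$ of a Severi-Enriques variety of degree $n^*$. In particular, they have only nodes and cusps. Each side of \eqref{bound} takes the same value for $\Sigma$ and for $\Sigma^*$.

\subsection{A complete family of nets}\label{nets}
Let $\m$ be the smooth, fine moduli space of curves of genus $g$ with a level three structure. A net on a curve $C$ is a three-dimensional space $V\subset H^0(C,H)$, where $H$ is a line bundle. A general curve of $\Sigma$ gives a triple $(C,V,Z)$, formed by the normalization, the net of lines, and the reduced divisor of the $k$ points over the cusps.

Take the closure of the set of these triples in the variety, projective over $\m$, of nets of degree $n$ together with an effective divisor of degree $k$. Let $Y$ be an irreducible component of this closure, and let $M\subset\m$ be its image. Then $\dim Y=\dim\Sigma-8$. So \emph{$\Sigma$ has fewer moduli than expected if and only if $M\neq\m$ and the fibres of $Y\to M$ have positive dimension.} A tilde will denote the $PGL_3$-bundle obtained by choosing a basis of $V$ up to scalars.

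Let $(C,V,Z)$ be any point of $Y$, let $K$ be the canonical bundle of $C$, and let $x=(x_0,x_1,x_2)$ be a basis of $V$. Using a local coordinate $t$ and a trivialization of $H$, we regard $x$ as a function with values in $\mathbb C^3$. A prime denotes $d/dt$. If $\zeta$ is a local equation of $Z$, then
\begin{equation}\label{wr}
x\times x'=\zeta\,x^*,\qquad \det(x,x',x'')=\zeta^2w,
\end{equation}
with $x^*$ and $w$ holomorphic. Indeed, these are closed conditions, and they hold at the general point of $Y$. Let $W$ be the divisor of $w$, and set
$$H^*=K+2H-Z,\qquad L=H+H^*=K+3H-Z.$$
Then
$$W\in|3K+3H-2Z|,\quad Z+W\in|L+2K|,\quad \deg L=n+n^*,\quad h^0(L)=\dim\widetilde Y.$$
The components of $x^*$ span a net $V^*\subset H^0(H^*)$. The map $(C,V,Z)\mapsto(C,V^*,W)$ is an isomorphism from $Y$ to the variety attached in the same way to $\Sigma^*$. By \eqref{range}, every effective divisor of degree at most $8$ imposes independent conditions on $H^0(L)$.

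Let $\phi:C\to\p$ be the morphism given by the moving part of $V$. Let $L_\phi$ be its normal sheaf $\phi^*T_{\p}/T_C$ modulo torsion.

\begin{lemma}\label{tangent}
Suppose that $\phi$ is the normalization of a curve of degree $n$ with nodes and $k$ cusps. Let $\mathcal F\subset\phi^*T_{\p}$ be the sheaf of vector spaces formed by the sections whose derivative at each point of $Z$ is tangent to the cusp. Then $\mathcal F/T_C\simeq L$, and the tangent space to $\widetilde Y$ is $H^0(\mathcal F/T_C)$. Near this point, $Y$ consists of all the nets with $k$ ramification points. Moreover, no three cusps of the general curve of $\Sigma$ are collinear.
\end{lemma}
\begin{proof}
At $z\in Z$ write $\phi=(u,v)=(t^2+\cdots,t^3+\cdots)$. Then $\mathcal F$ consists of the pairs $(\dot u,\dot v)$ with $\dot v'(0)=0$. The map to $L=L_\phi$ sends such a pair to $\dot v-(v'/u')\dot u$. It is surjective, with kernel $T_C$.

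The first order deformations of $(C,\phi)$ which keep $k$ ramification points are the sections of $\mathcal F/T_C$. They form a space of dimension $h^0(L)=\dim\widetilde Y$, and the assertions on $Y$ follow.

Finally, the restriction of a section of $L$ to $2z$ is equivalent to the velocity $(\dot u(0),\dot v(0))$ of the cusp. Hence any three cusps move independently.
\end{proof}

We fix a dense open set $Y^0\subset Y$ over which the plane curve and its dual have degrees $n$ and $n^*$, both have only nodes and cusps, and neither has three collinear cusps. On $Y^0$ the divisor $Z+W$ is reduced. We say that an irreducible divisor $\Delta\subset Y$ is \emph{multiple} if, at its general point, $\phi$ is not birational onto its image.

At any point of $Y$ we have $L=L_\phi+D$, where $D=\sum d_pp$ is the sum of the base divisors of $V$ and $V^*$. Let $(0,i_p,j_p)$ be the vanishing sequence of $\phi$ at $p$, and let $m_p$ be the multiplicity of $Z+W$ at $p$. From \eqref{wr} we get
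\begin{equation}\label{mp}
m_p=d_p+j_p-2.
\end{equation}
We call $p$ \emph{free} if it is a base point of $V$ with $j_p=2$. At a free point, $2Z+W$ has multiplicity at least $3$, so $d_p=m_p\geq2$. If $j_p=2$ and $p$ is not free, then $m_p=0$. It follows that $m_p=1$ implies $d_p=0$.

Let $\nu$ be the number of free points at the general point of an irreducible divisor $\Delta$. The other base points lie in a finite set determined by $\phi$, and $V$ determines $Z$ up to finitely many choices. Therefore
\begin{equation}\label{count}
\text{the maps $(C,\phi)$ given by $\widetilde\Delta$ depend on at least $\deg L-g-\nu$ parameters.}
\end{equation}

We shall use the following lemma of Arbarello and Cornalba (corollary 6.11 of \cite{AC}; see also \cite{DS}): \emph{at the general point of a reduced subvariety of the space of birational maps $(C,\phi)$, the tangent space injects into $H^0(L_\phi)$.}

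\begin{lemma}\label{simple}
Let $\Delta\subset Y$ be an irreducible divisor which is not multiple. At its general point, $Z+W$ is reduced except possibly for one point of multiplicity two.
\end{lemma}
\begin{proof}
The tangent space to the family \eqref{count} is a subspace $T\subset H^0(L-D)$ of codimension at most $\nu+1$ in $H^0(L)$. We have $\deg D\geq2\nu$. If $L-D$ were special, Clifford's theorem would give
$$\deg L-g-\nu\leq\tfrac12\deg L-\nu+1,$$
against \eqref{range}. So $L-D$ is not special. Hence $2\nu\leq\nu+1$, that is, $\nu\leq1$.

At a free point $p$, the sections of $T$ vanish to order $m_p\geq2$.

Let $p$ be a point with $m_p\geq2$ which is not free. Then $j_p>2$, and by generality $p$ moves in the family keeping its vanishing sequence. The tangent vectors along which the osculating flag at $p$ is stationary have codimension at most $3$ in $T$. In coordinates adapted to the flag, they satisfy $\dot u=O(t^{i_p})$ and $\dot v=O(t^{j_p})$, so $\dot v-(v'/u')\dot u=O(t^{j_p})$. By \eqref{mp}, the image of $T$ in $L|_{(m_p+2)p}$ has dimension at most $3$. Thus $T$ satisfies one linear condition on $4p$, and two conditions on $5p$ if $m_p\geq3$.

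If the statement were false, these observations would give $\nu+2$ conditions supported on a divisor of degree at most $8$. Such conditions are independent on $H^0(L)$, a contradiction.
\end{proof}

\subsection{Known results on vector bundles over curves}\label{bundles}
Semistability is preserved by tensor products and by finite pull-backs, and a bundle is nef if and only if its Harder-Narasimhan slopes are non-negative (see section 6.4 of \cite{La}).

For a base point free line bundle $E$, let $M_E$ be the kernel of $H^0(E)\otimes\mathcal O\to E$. On a curve of genus $\gamma$, the bundle $M_E$ is semistable if $\deg E\geq2\gamma$ (theorem 1.2 of \cite{Bu}). The next statement is a form of Green's $H^0$-lemma \cite{Gr}.

\begin{lemma}\label{green}
Let $E$ be base point free with $h^0(E)=s\geq2$. If $M_E$ has a non-zero map to a line bundle $\Lambda$, then $h^0(E+\Lambda)\geq s-1$.
\end{lemma}
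\begin{proof}
Take general points $p_1,\dots,p_{s-1}$, and let $P_l$ be the base divisor of the pencil of sections of $E$ vanishing at all the $p_i$ with $i\neq l$. This pencil gives a subsheaf $P_l-E$ of $M_E$. These $s-1$ subsheaves span $M_E$ at a general point, so some $E+\Lambda-P_l$ is effective. Thus $E+\Lambda$ has a non-zero section vanishing at $s-2$ general points.
\end{proof}

\section{On the conormal space to the image of the moduli map}\label{conormal}
Let $C$ be a general point of $M$, and let $U\subset H^0(2K)$ be the conormal space to $M$ at $C$. Notice that $U$ does not depend on the choice of a plane model of $C$.

\begin{proposition}\label{omega}
Let $(C,V,Z)\in Y^0$ and $q\in U$. There is a unique triple $\omega=\omega_q$ of sections of $K-H+2Z$ such that
$$\omega\cdot x=0,\qquad\omega\cdot x'=q,$$
and such that, at every $z\in Z$, in a coordinate $t=\zeta$ centred at $z$,
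\begin{equation}\label{polar}
\omega=\frac{q(z)}{w(z)}\left(\frac{(x\times x'')(z)}{t^2}-\frac{(x'\times x'')(z)}{t}\right)+O(1).
\end{equation}
It depends linearly on $q$. Moreover, if $y=x^*/\zeta$, then locally
\begin{equation}\label{conn}
w\,\omega=-(q\,y'+c\,y)
\end{equation}
with $c$ holomorphic, and $\nabla=d+(c/q)\,dt$ is a meromorphic connection on the line bundle $K+2H-2Z$.
\end{proposition}
\begin{proof}
By lemma \ref{tangent} there is an exact sequence
$$H^0(L)\to H^1(T_C)\to H^1(\mathcal F)\to0,$$
whose first map is the Kodaira-Spencer map. So $q$ extends uniquely to a linear form on $H^1(\mathcal F)$.

The sheaf $\mathcal F$ contains $\phi^*T_{\p}(-2Z)$ with finite codimension. By Serre duality, $H^1(\mathcal F)^*$ is the space of sections of $\phi^*\Omega_{\p}\otimes(K+2Z)$ whose pairing with every germ of $\mathcal F$ has no residue. By the Euler sequence, such a section is $\sum\omega_i\,dx_i$ with $\omega\cdot x=0$. Its restriction to $T_C$ is $\omega\cdot x'$.

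Take $x=(1,t^2+\cdots,t^3+\cdots)$ at $z$. The residue condition says that $\omega_1$ is regular and that $\omega_2$ has no residue. Then $\omega_0$ is regular, and $\omega_2=q(z)/(3t^2)+O(1)$. This is \eqref{polar}, because here $w(z)=6$, $x'(z)=0$ and $(x\times x'')(z)=(0,0,2)$. Formula \eqref{polar} is preserved by a change of basis of $V$, and by the substitution $(x,\omega)\mapsto(hx,h^{-1}\omega)$ for a unit $h$. This proves the first part.

We have $y\cdot x=y\cdot x'=y'\cdot x=0$ and $y'\cdot x'=-w$. Hence $w\omega+qy'$ is orthogonal to $x$ and $x'$, so it equals $-cy$ for a meromorphic function $c$. Off $Z$, the vector $y$ does not vanish, so $c$ is regular. At $z\in Z$ we have $y=(x\times x'')(z)/t+O(1)$. The double poles of $w\omega$ and $qy'$ therefore cancel, and $c$ is regular there too.

Finally, $y$ is a triple of meromorphic sections of $K+2H-2Z$, and $\nabla y=-w\omega/q$ is globally defined. So the local connections glue.
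\end{proof}

\section{On complete families of plane models of a fixed curve}\label{complete}
This section is devoted to the following result.

\begin{theorem}\label{structure}
Let $k\leq 3n-9$. If $\Sigma$ has fewer moduli than expected, then some multiple divisor of $Y$ dominates $M$.
\end{theorem}

Suppose that $\Sigma$ has fewer moduli than expected and that no multiple divisor dominates $M$. Fix a general $C\in M$, a non-zero $q\in U$, and an irreducible component $F$ of the fibre of $Y$ over $C$. Then $\dim F\geq1$ and $F$ meets $Y^0$. Let $B$ be the normalization of a general complete intersection curve in $F$. By dimension, $B$ meets $Y\setminus Y^0$ only at general points of divisors which dominate $M$. So \emph{the conclusion of lemma \ref{simple} holds at every $b\in B$.}

On $S=C\times B$ we have a line bundle $H$, a rank three bundle $V$ pulled back from $B$, and a map $x:V\to H$. After a finite base change and a twist by a line bundle on $B$, we may assume that $\det V$ is trivial. The formulas of section \ref{nets} then define $H^*$, $L$, the map $x^*:V^*\to H^*$, and the divisors $Z$ and $W$ on $S$. Here $K$ is pulled back from $C$. The divisor $Z+W$ is reduced and finite over $B$.

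Let $e$ and $f$ be the numerical classes of $\{p\}\times B$ and $C\times\{b\}$, and set
$$\kappa=2g-2,\qquad\delta=n-k,\qquad a=Z\cdot e\geq0.$$
Write $Z=Z_0+Z_1$, where $Z_0$ is the union of the components of the form $\{p\}\times B$ with $q(p)=0$. Let $k_0$ and $k_1$ be the degrees of $Z_0$ and $Z_1$ over $B$.

For general $b$, the triple $\omega_q$ is the unique solution of a linear system whose coefficients are rational in $b$. So it defines a rational section $\omega$ of $V\otimes(K-H+2Z)$ on $S$.

\begin{lemma}\label{regular}
The section $\omega$ is regular, and the line bundle $H_b-Z_b$ does not depend on $b$. Moreover, every irreducible component $X$ of $Z_1$ satisfies
\begin{equation}\label{ZW}
W\cdot X\leq(2\kappa-k_0)\,e\cdot X.
\end{equation}
\end{lemma}
\begin{proof}
The local functions $c$ of \eqref{conn} can have poles only along fibres $C\times\{b\}$. Suppose there is such a pole. Its leading coefficient is a non-zero section $c_0\in H^0(3K)$.

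Let $p$ be a point of this fibre with $m_p=1$, so that $x^*(p,b)\neq0$. If $p\in W_b$, then $qy'+cy=0$ along $W$, so $c|_W$ is bounded near $(p,b)$. If $p\in Z_b$, then $w(p,b)\neq0$, and \eqref{polar} shows that the polar part of $w\omega+qy'$ along $Z$ has bounded coefficients. This polar part is $-(cx^*)|_Z/\zeta$, so $c|_Z$ is bounded near $(p,b)$. In both cases $c_0(p)=0$.

Thus $c_0$ has at least $\deg L+2\kappa-2>3\kappa$ zeros, which is impossible. So $c$ is regular. By \eqref{conn}, $\omega$ has no pole along a fibre, so it is regular too.

The connections $\nabla_b$ now form a holomorphic family with poles bounded by the divisor of $q$. Their polar parts are holomorphic functions on $B$, hence constant. Fix $b_1\in B$. Then $2(H_b-Z_b)-2(H_{b_1}-Z_{b_1})$ carries a connection without poles which depends holomorphically on $b$. Its monodromy is a holomorphic map $B\to(\mathbb C^*)^{2g}$, so it is constant, and it is trivial at $b_1$. As $B$ is connected, $H_b-Z_b$ is constant.

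Finally, let $(p,b)\in Z\cap W$. Then $p$ has multiplicity one in both $Z_b$ and $W_b$, so $Z$ is locally a section over $B$. The Wronskian of $V_b$ vanishes to order $3$ at $p$. Hence the vanishing sequence is $(0,1,5)$, $(0,2,4)$ or $(1,2,3)$, and the matrix $(x,x',x'')$ has rank two at $(p,b)$. Since $x\times x'$ vanishes there, one of $x\times x''$ and $x'\times x''$ does not. By \eqref{polar} and the regularity of $\omega$, the function $q/w$ is regular on $Z$ at $(p,b)$.

If $(p,b)\in X$, then $Z_0$ does not pass through $(p,b)$. So the local intersection number of $X$ with $W$ is at most its local intersection number with $(\operatorname{div}(q)\times B)-Z_0$. This divisor is effective, does not contain $X$, and has class $(2\kappa-k_0)e$. This proves \eqref{ZW}.
\end{proof}

By lemma \ref{regular}, there is an integer $\eps$ such that, numerically,
\begin{equation}\label{classes}
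\begin{gathered}
H\equiv Z+\delta e+\eps f,\qquad H^*\equiv H+(\kappa+\delta)e+\eps f,\\
W\equiv Z+3(\kappa+\delta)e+3\eps f.
\end{gathered}
\end{equation}
The sign of $\eps$ is that of an intersection number on $C\times F$, so it is the same for all general $B$. Since $H^*-W=-2K-(H-Z)$, duality changes $\eps$ into $-\eps$. The hypotheses made above are self-dual, because $V$ is birational if and only if $V^*$ is. \emph{We may therefore assume $\eps\geq0$.}

\begin{lemma}\label{ineq}
We have
\begin{align}
Z\cdot(Z+K)+3\delta a+3k_1\eps&\leq0,\label{I}\\
Z\cdot(Z+K)+3\delta a+3(k+\kappa+2\delta)\eps&\geq0.\label{II}
\end{align}
The left side of \eqref{II} equals $H^2-H\cdot H^*+(H^*)^2$. If it is zero, then $x$ and $x^*$ vanish nowhere on $S$.
\end{lemma}
\begin{proof}
By \eqref{ZW} and \eqref{classes},
$$Z^2+3(\kappa+\delta)a+3k\eps=W\cdot Z_1+W\cdot Z_0\leq(2\kappa-k_0)a+k_0(a+3\eps).$$
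This is \eqref{I}.

The zero scheme of $x$ is finite, say of length $l$. The kernel $\mathcal K$ of $x:V\to H$ is locally free of rank two, with $c_1(\mathcal K)=-H$ and $c_2(\mathcal K)=H^2-l$. The vector $x^*$ is a section of $\mathcal K\otimes H^*$ with finitely many zeros. Hence
$$H^2-H\cdot H^*+(H^*)^2=l+c_2(\mathcal K\otimes H^*)\geq0,$$
with equality only if $x$ and $x^*$ have no zeros. Substituting \eqref{classes} gives \eqref{II}.
\end{proof}

\begin{lemma}\label{positive}
We have $\eps>0$.
\end{lemma}
\begin{proof}
Suppose $\eps=0$. By \eqref{I}, equality holds in \eqref{II}. So $H$ and $H^*$ are quotients of $V$ and $V^*$. Also $(H^*-H)^2=0$ by \eqref{classes}, whence $H\cdot H^*=0$ and $L^2=0$.

\emph{Suppose that $V$ is semistable.} Then $H$ and $H^*$ are nef, so $L^2=0$ gives $H^2=0$. The image of $S$ in $\mathbb P(V)$ is defined by a section of $\operatorname{Sym}^nV\otimes N$, where $N$ is a line bundle on $B$ of degree $H^2=0$. An $SL_3$-invariant of degree $j$ of ternary forms gives a section of $jN$. So the ratio of two invariants of the same degree is constant on $B$.

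A plane curve of degree $n\geq4$ with nodes and cusps is GIT stable, because its log canonical threshold is at least $5/6>3/n$ (see \cite{KL} or \cite{Hac}). Hence the general curves of the family are projectively equivalent. As $C$ has finitely many automorphisms, the map $B\to F$ is constant, a contradiction.

\emph{Suppose that $V$ is not semistable.} Let $s>0$ be the difference between its largest and smallest slopes. Since $L$ is a quotient of $\operatorname{End}V$, the class $L+sf$ is nef. Let $\mathfrak p\subset\operatorname{End}V$ be the subbundle which preserves the Harder-Narasimhan filtration. It is nef. Let $G$ be the divisorial part of the zero scheme of $\mathfrak p\to L$. Then $L-G$ is nef.

For general $b$, take a basis of $V_b$ adapted to the filtration. The image of $\mathfrak p_b$ in $H^0(L_b)$ contains the product of the pencils $\langle x_0,x_1\rangle$ and $\langle x_1^*,x_2^*\rangle$. The plane curve and its dual have only double points, so the base divisor of each pencil has degree at most two. Thus $G\cdot f\leq4$.

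The bundle $\mathfrak p$ contains a semistable subbundle of slope $s$, namely the homomorphisms from the last graded piece of $V$ to the first. This subbundle maps non-trivially to $L-G$. So $L-G-sf$ has non-negative degree on general very ample curves, and hence on nef classes. Therefore
$$s(n+n^*-4)\leq(L-G)^2\leq L\cdot(L-G)=-L\cdot G\leq s\,G\cdot f\leq4s.$$
This gives $n+n^*\leq8$, against \eqref{range}.
\end{proof}

\begin{proof}[Proof of theorem \ref{structure}]
\emph{We first show that $k_1=0$.} Subtracting \eqref{I} from \eqref{II} and using $\eps>0$, we find $\kappa+2\delta+k_0\geq0$. By \eqref{classes}, $H\equiv W-(3\kappa+2\delta)e-2\eps f$. So \eqref{ZW} gives, for every component $X$ of $Z_1$,
$$H\cdot X\leq-(\kappa+2\delta+k_0)\,e\cdot X-2\eps\,f\cdot X<0.$$
The first step of the Harder-Narasimhan filtration of $V$ is nef, so its map to $H$ vanishes along $Z_1$. This means that the $k_1$ cusps given by $Z_1$ lie on a line. Hence $k_1\leq2$.

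By adjunction, $Z_1\cdot(Z_1+K)$ is the degree of the discriminant of $Z_1\to B$, which is non-negative. So $Z\cdot(Z+K)\geq2k_0a$, and \eqref{I} gives
$$(3n-k-2k_1)a+3k_1\eps\leq0.$$
Since $3n-k-2k_1>0$, we get $k_1=0$.

\emph{Next we show that all the nets contain a fixed pencil.} We now know that $Z_b$ is constant, hence so is $H_b=H_0$, and that $q$ vanishes on $Z_b$. By \eqref{polar}, $\omega$ has no poles along $Z$. It is thus a holomorphic map from $B$ to $H^0(H_0)\otimes H^0(K-H_0)$, so it is a constant tensor.

Let $P\subset H^0(H_0)$ be the smallest subspace such that $\omega\in P\otimes H^0(K-H_0)$. Then $P\subset V_b$ for all $b$. We have $\dim P\geq2$, because $\omega\neq0$ and $\omega\cdot x=0$. We have $\dim P\leq2$, because $V_b$ varies. The line bundle $H_0$ and the pencil $P$ depend rationally on the point of $F$, and they are constant along the general complete intersection curve. Hence they are constant on $F$, and every net of $F$ contains $P$.

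\emph{Finally we construct nets of $F$ which do not contain $P$.} Let $V_1$ and $V_2$ be general nets of $F$. The space $V_1+V_2$ defines a non-degenerate map $h:C\to\mathbb P^3$. The net $V_1$ corresponds to the projection from a point $O\notin h(C)$, and $P$ to the projection from a line through $O$.

If $z\in Z_b$ is not a base point of $P$, take $u\in P$ with $u(z)\neq0$. All the functions in $V_1/u$ and $V_2/u$ have zero derivative at $z$, so $h$ is ramified at $z$. Distinct cusps are distinct points of the plane, so at most one point of $Z_b$ is a base point of $P$. Thus either $h$ is ramified at all the $k$ points, or it is ramified at $k-1$ of them and $O$ lies on the tangent line at the remaining one.

In the first case, move $O$ freely. In the second, move it along the tangent developable of $h(C)$. In both cases we obtain a family, of dimension at least two, of nets near $V_1$ with $k$ ramification points. By lemma \ref{tangent} they lie in $Y$, and hence in $F$. But such a net contains $P$ only if its centre lies on a fixed line. This contradiction proves the theorem.
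\end{proof}

\section{Families of plane curves all of whose components have the expected number of moduli}\label{last}
Let $\Delta\subset Y$ be a multiple divisor. At its general point, write $\phi=\psi\circ\pi$. Here $\pi:C\to C'$ has degree $\mu\geq2$, the curve $C'$ is smooth of genus $\gamma$, and $\psi$ is birational onto a plane curve of degree $n'\geq2$. We have $\mu n'\leq n$. Let $K'$ be the canonical bundle of $C'$. Let $R$ be the ramification divisor of $\pi$, of degree $r=2g-2-\mu(2\gamma-2)$. Once $\psi$ is given, $\pi$ depends on at most $r$ parameters.

\begin{proposition}\label{large}
If $n+n^*\geq6g+7$, then $Y$ has no multiple divisor.
\end{proposition}
\begin{proof}
Let $l=\deg L_\psi$. This is the sum of the degree and the class of $\psi(C')$, so $l\geq4$. The maps $\psi$ depend on at most $h^0(L_\psi)\leq l+1$ parameters. Since $L_\phi=\pi^*L_\psi$, we have $\mu l+2\nu\leq\deg L$. From $(\mu-2)(l-4)\geq0$ we get $l+2\mu\leq\frac12\mu l+4$. So \eqref{count} gives
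$$\deg L-g\leq l+1+(2g-2+2\mu)+\nu\leq\tfrac12\deg L+2g+3,$$
that is, $\deg L\leq6g+6$.
\end{proof}

In large genus the multiple covers depend on too many parameters for this argument. We use instead the conormal vectors that they produce.

\begin{proposition}\label{few}
If $k\leq n-5$, then no multiple divisor dominates $M$.
\end{proposition}
\begin{proof}
Suppose that $\Delta$ dominates $M$, and fix a general point of $\Delta$. Counting parameters for $\psi$, for $\pi$ and for the base divisor, we get
$$3n+g-2-k\leq(3n'+\gamma-1)+r+(n-\mu n').$$
Since $k\leq n-5$ and $n\geq\mu n'$, this implies
\begin{equation}\label{genus}
g\geq5+(2\mu-3)n'+(2\mu-1)(\gamma-1).
\end{equation}

\emph{Step 1: conormal vectors coming from $\pi$.} Let $J$ be a general line bundle of degree $j$ on $C'$. If $n'=2$, we take $j=0$. If $n'\geq3$, we take $j=1$, $2$ or $3\gamma-3$ according as $\gamma=0$, $\gamma=1$ or $\gamma\geq2$. Then $J$ is base point free and $H^0(2K'-J)=0$. Set
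$$E=K+\pi^*(K'-J).$$
When $\gamma=0$, write $A=\pi^*\mathcal O_{\mathbb P^1}(1)$. By \eqref{genus} and the Riemann-Roch theorem:
\begin{itemize}
\item if $n'=2$, then $E=K-2A$ and $h^0(E)\geq g-2\mu+2\geq2$;
\item if $n'\geq3$ and $\gamma=0$, then $E=K-3A$ and $h^0(E)\geq g-3\mu+3>0$;
\item if $\gamma=1$, then $h^0(E)\geq g-1-2\mu>0$;
\item if $\gamma\geq2$, then $h^0(E)\geq g-1-\mu(\gamma-1)>0$.
\end{itemize}
Let $Q$ be the fixed part of $|E|$, and set $E_0=E-Q$. Notice that $h^0(Q)=1$.

Let $u\in H^0(J)$ and $\sigma\in H^0(E)$. The trace of $\sigma$ lies in $H^0(2K'-J)=0$. Hence $u\sigma\in H^0(K+\pi^*K')$ has trace zero, so it annihilates $\pi^*H^1(T_{C'})$.

By generic smoothness, every tangent vector $\xi$ to $M$ at $C$ comes from a deformation of $\pi$. So $d\pi(\xi)\in\pi^*H^1(T_{C'})$. It follows that $u\sigma$, viewed as a quadratic differential vanishing on $R$, belongs to $U$. Let $U_1\subset U$ be the span of these differentials. Its fixed part is $R+Q$, and its moving part is the product of $\pi^*H^0(J)$ and $H^0(E_0)$.

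\emph{Step 2: the triples $\omega_q$, for $q\in U_1$, are proportional.} Let $(C,V,Z)$ be any point of $Y^0$ over $C$. Let $\mathcal E\subset V\otimes(K-H+2Z)$ be the subsheaf generated by these triples. If $\sum h_iq_i=0$ for local functions $h_i$, then by \eqref{conn} the vector $\sum h_i\omega_{q_i}$ is a multiple of $x^*$ with at most simple poles along $Z$. So the kernel of the map $\mathcal E\to2K$, $\omega\mapsto\omega\cdot x'$, embeds in
$$\Lambda=2Z-3H,\qquad \deg\Lambda=2k-3n\leq-n-10.$$

For fixed $\sigma$, the map $u\mapsto\omega_{u\sigma}$ induces a map $\pi^*M_J\to\Lambda$. If $n'=2$, then $M_J=0$. Otherwise $M_J$ is semistable of slope at least $-3$: it is a line bundle for $\gamma\leq2$, and section \ref{bundles} applies for $\gamma\geq3$. Then $\pi^*M_J$ is semistable of slope at least $-3\mu\geq-n$, so the induced map is zero. We thus obtain a map
$$H^0(E_0)\otimes\mathcal O_C\to\mathcal E\otimes(-\pi^*J).$$
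It sends $M_{E_0}$ to $\Lambda_1=\Lambda-\pi^*J$. We claim that it vanishes on $M_{E_0}$.

If not, then $h^0(E_0)\geq2$, and lemma \ref{green} gives $h^0(E_0+\Lambda_1)\geq h^0(E_0)-1>0$. Set
$$\Theta=K-E_0=\pi^*(J-K')+Q,\qquad \ell=-\deg\Lambda_1=3n-2k+\mu j.$$
By the Riemann-Roch theorem, $h^0(\Theta)\geq\deg Q$ and $h^0(\Theta-\Lambda_1)\geq h^0(\Theta)+\ell-1$. The bundle $\Theta-\Lambda_1$ is special, so Clifford's theorem gives
$$2(\deg Q+\ell-1)\leq\mu(j+2)+\deg Q+\ell+2.$$
Hence $3n-2k\leq2\mu+4\leq n+4$, against $k\leq n-5$. This proves the claim.

Consequently there is a triple $\eta$ of meromorphic sections of $Q-\pi^*K'-H$, with poles bounded by $2Z$, such that
$$\omega_q=\bar q\,\eta\qquad\text{for all } q\in U_1.$$
Here $\bar q$ denotes $q$ divided by the equation of $R+Q$. Since $\eta\neq0$ and $\eta\cdot x=0$, the components of $\eta$ span a space of dimension at least two.

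\emph{Step 3: the poles of $\eta$.} If $z\in Z$ lies in $R+Q$, then every $q\in U_1$ vanishes at $z$. By \eqref{polar}, $\eta$ is regular at $z$. Let $Z'$ be the sum of the remaining points of $Z$. Then
\begin{equation}\label{two}
h^0(Q+2Z'-\pi^*K'-H)\geq2.
\end{equation}
For $z\in Z'$, define $\lambda_z$ by $x'(z)=\lambda_zx(z)$. Formula \eqref{polar} shows that $(t^2\eta)(z)\neq0$ and that
\begin{equation}\label{lambda}
(\bar q\,t^2\eta)'(z)=-\lambda_z\,(\bar q\,t^2\eta)(z)\qquad\text{for all } q\in U_1.
\end{equation}
So $\bar q(z)=0$ implies $\bar q'(z)=0$. Hence every section in $\pi^*H^0(J)$ or in $H^0(E_0)$ which vanishes at $z$ vanishes there twice.

If $n'\geq3$, we may choose $J$ so that the map defined by $|J|$ is unramified at the points of $\pi(Z)$. This is automatic for $\gamma=0$. As $\pi$ is unramified along $Z'$, we then have $Z'=0$.

\emph{Step 4: the case $\gamma\geq1$.} Here $n\geq3\mu$, and \eqref{two} gives
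$$\deg Q\geq n+\mu(2\gamma-2)+1.$$
On the other hand, $\Theta$ is special and $h^0(\Theta)\geq\deg Q$. By Clifford's theorem,
$$\deg Q\leq\mu(j-2\gamma+2)+2.$$
The right side is $2\mu+2$ for $\gamma=1$, and $\mu(\gamma-1)+2$ for $\gamma\geq2$. In both cases the two inequalities are incompatible.

\emph{Step 5: the case $\gamma=0$.} Since $C$ is general in $M$, the open set $Y^0$ is dense in the fibre over $C$. Choose a family $(V_b,Z_b)$ in this fibre, parametrized by a smooth curve, whose general member lies in $Y^0$ and whose member at $b_0$ is our point of $\Delta$. We have $H_{b_0}=n'A+D_0$, where $D_0$ is the base divisor. The divisor $Q$ and the bundle $E_0$ do not depend on $b$.

If $n'\geq3$, then \eqref{two} and semicontinuity give
$$h^0(Q-(n'-2)A-D_0)\geq2.$$
This contradicts $h^0(Q)=1$.

Let $n'=2$. By step 3, $Z'$ consists of ramification points of the non-constant map defined by $|E_0|$. So $Z'$ is the same for all general $b$, and it is contained in $Z_{b_0}$. Hence $x\times x'$ vanishes at $(z,b_0)$ for every $z\in Z'$. But $\psi\circ\pi$ is an immersion at $z$, because $z\notin R$ and the conic is smooth. Therefore $z\in D_0$.

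Trivialize $H$ near $(z,b_0)$, so that $\lambda_z$ is a meromorphic function of $b$. By \eqref{lambda}, for general $b$ there is a space of dimension at least two of sections $\tau$ of $Q+2Z'+2A-H_b$ satisfying
$$\tau'(z)=-(\lambda_z(b)+c_z)\,\tau(z)\qquad\text{for all } z\in Z'.$$
The constants $c_z$ do not depend on $b$. Let $T\subset H^0(Q+2Z'-D_0)$ be the limit of these spaces at $b_0$.

If $\lambda_z$ has a pole at $b_0$, then every section of $T$ vanishes at $z$. If $\lambda_z$ is regular at $b_0$, then $x'(z,b_0)=\lambda_z(b_0)\,x(z,b_0)=0$, so $D_0\geq2z$. In both cases the elements of $T$, viewed as rational functions, have no pole at $z$. Thus $T\subset H^0(Q)$. Since $\dim T\geq2$, this again contradicts $h^0(Q)=1$.
\end{proof}

\begin{theorem}\label{main}
Let $g=\pa-k-d\geq2$, and suppose that one of the following holds:
\begin{enumerate}
\item $k\leq n-5$;
\item $k\geq n+4g+1$;
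\item $k\leq 3n-4g-9$.
\end{enumerate}
Then every irreducible component $\Sigma$ of $\s$ satisfies
$$\dim\Pi_\Sigma(\Sigma)=\min(3g-3,\ 3g-3+\rho-k).$$
In particular, this is true for every $k$ if $n\geq4g+5$.
\end{theorem}
\begin{proof}
The three conditions are equivalent to $n^*-n\geq2g+3$, to $n-n^*\geq2g+3$, and to $n+n^*\geq6g+7$ respectively. If $\s$ is not empty, each of them implies \eqref{range}.

Case (1) follows from theorem \ref{structure} and proposition \ref{few}. Case (2) is case (1) for $\Sigma^*$. Case (3) follows from theorem \ref{structure} and proposition \ref{large}. If $n\geq4g+5$, then every $k$ satisfies (2) or (3).
\end{proof}

\begin{corollary}
Let $0\leq k\leq n-5$ and $0\leq d\leq\pa-k-2$. Then $\s$ is not empty. If $k\leq\rho$, all its components dominate $\m_g$. If $k\geq\rho$, the image of each component has codimension $k-\rho$ in $\m_g$.
\end{corollary}
\begin{proof}
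Only the existence remains to be checked. The map $t\mapsto(t^{k+1}+t^{n-1},t^n)$ is birational onto a rational curve of degree $n$, and its ramification divisor has degree $k$. By section \ref{dual}, there is a rational curve of degree $n$ with nodes and $k$ cusps, and we may smooth any number of its nodes.
\end{proof}

\begin{remark}
For $k=0$ and $n\geq5$, we recover the number of moduli of the Severi variety without using its irreducibility. For $k=2,3$ and $n\geq k+5$, we confirm the expectation stated at the end of \cite{G1}.
\end{remark}

\begin{remark}\label{open}
We leave the question open when $|n-n^*|\leq2g+2$ and $n+n^*\leq6g+6$. If moreover $k\leq3n-9$, theorem \ref{structure} still applies. In a component with too few moduli, the general plane curve would then degenerate to a multiple curve while its normalization stays fixed.
\end{remark}

\end{document}
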